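\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of long-run optimality\\ for portfolios and risk premia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main result of Guasoni and Robertson
(2012): the finite-horizon formulas for long-run portfolios and risk premia,
and the criterion for their long-run optimality. The hypotheses are the
original ones, and the only tools are those of textbook stochastic calculus.

The proof starts from the product of wealth and the stochastic discount
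factor. One use of the ergodic Bellman equation then yields both the primal
and the dual formula, and one chain of inequalities bounds the duality gap for
either sign of the utility exponent. An example shows that the resulting rate
of convergence is exact.
\end{abstract}

\section*{Introduction}

A solution of the ergodic Hamilton--Jacobi--Bellman (HJB) equation suggests a
portfolio and a pricing rule for a distant horizon, but it does not guarantee
that either performs well. \citet{GR}, henceforth GR, supply this guarantee
for power utility in a general diffusion market. Their Theorem~7 evaluates the
two candidates at each horizon in terms of an auxiliary law, the \emph{myopic
probability}. Their Theorem~9 gives conditions under which the duality gap
vanishes in the limit. This paper proves both theorems, in full generality, by
a shorter argument.

The original proof writes down the density of the myopic probability as an
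explicit stochastic exponential, and identifies it through a theorem of
\citet{CFY}. It then expands the logarithms of the density, of wealth and of
the discount factor, and matches coefficients on the primal side and again on
the dual side. The passage to the limit takes two lemmas and a further
generator calculation. Later expositions for particular models also guess the
density and then check the bounds.\footnote{See \citet{GMK} for transaction
costs and \citet{LMK} for stochastic investment opportunities.} Other
approaches to the long run need more structure.\footnote{\citet{LZ} give a
short primal verification for bounded market coefficients and a dissipative
state. \citet{GKRX} and \citet{RX} obtain convergence of the finite-horizon
optimal portfolios, respectively for one state variable and for matrix-valued
states under parameter restrictions.}

Two observations remove most of this work. First, there is no density to guess:
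it is the product $XM$ of the candidate wealth and discount factor. The HJB
equation says that a second process, $e^{v(Y_t)-v(y)-\lambda t}X_t^p$, has no
drift. The two processes therefore solve the same linear equation, and
\begin{equation}\label{foc}
M_t=e^{v(Y_t)-v(y)-\lambda t}X_t^{p-1}.
\end{equation}
The dual formula now follows from the primal one by taking a power. Second,
the duality gap compares two norms of the single random variable
$e^{-v(Y_T)}$. One compact set bounds the smaller norm from below, and one
supermartingale bounds the larger norm from above, whatever the sign of $p$.

The ingredients have precedents. Relation \eqref{foc} is the long-run analogue
of the first-order condition for the \emph{opportunity process}, which also
serves as a verification tool \citep{KMK,Nutz}, and of its counterpart for
forward utilities.\footnote{See \citet{EKM}. \citet{LZ} show that
$e^{v(Y_t)-\lambda t}x^p/p$ is a forward utility in their setting.} At a finite
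horizon, \citet{KS} use the product of the primal and dual optimizers as a
density. The stopping argument that identifies the new law is
classical.\footnote{See \citet[Section~3.7]{McKean}, and
\citet[Section~1.1]{BX} for a recent account.} The pathwise identities
\eqref{paths} below are in GR, as is the plan of combining tightness with a
moment bound that is linear in the horizon. The contribution here is the
shorter derivation, which uses none of their lemmas.

Section~\ref{model} recalls the model, and Section~\ref{analysis} states the
two theorems. Section~\ref{implications} interprets the argument and compares
it with the original one. Section~\ref{application} presents the example, and
Section~\ref{conclusion} closes the discussion. Appendix~\ref{appA} holds the
entire proof of the theorems, and Appendix~\ref{appB} treats the example.

\section{Model}\label{model}

\subsection{Market}

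A state variable $Y$ moves in an open connected set $E\subseteq\R^k$. It
determines the safe rate $r(Y)$ and the dynamics of the cumulative excess
returns $R$ of $n$ risky assets:
\begin{equation}\label{market}
dR=\mu\,dt+dN^R,\qquad dY=b\,dt+dN^Y.
\end{equation}
Here $N^R$ and $N^Y$ are continuous local martingales with
\begin{equation}\label{cov}
d\langle N^R,N^R\rangle=\Sigma\,dt,\qquad
d\langle N^R,N^Y\rangle=\Upsilon\,dt,\qquad
d\langle N^Y,N^Y\rangle=A\,dt.
\end{equation}
In the notation of GR, $dN^R=\sigma\,dZ$ and $dN^Y=a\,dW$. Functions on $E$ are
evaluated at $Y_t$ in all dynamics, and a prime denotes transposition. The two
standing assumptions are those of GR.

\begin{assumption}\label{reg}
For some $\gamma\in(0,1]$, locally on $E$, the function $r$ is of class
$C^\gamma$, the vectors $\mu,b$ are of class $C^{1,\gamma}$, and the matrices
$\Sigma,\Upsilon,A$ are of class $C^{2,\gamma}$. Both $\Sigma$ and $A$ are
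positive definite at each point.
\end{assumption}

\begin{assumption}\label{wp}
The martingale problem \eqref{market}--\eqref{cov} is well posed on
$\R^n\times E$. That is, for each starting point, exactly one law on continuous
paths in $\R^n\times E$ satisfies these dynamics.
\end{assumption}

Write $P^y$ for the law started at $(0,y)$, and $E^y_P$ for its expectation.

\subsection{Policies and preferences}

A portfolio $\pi\in C(E,\R^n)$ and risk premia $\eta\in C(E,\R^k)$ generate a
wealth process and a discount factor. Both are positive, start at one, and
follow
\begin{equation}\label{XM}
\frac{dX^\pi}{X^\pi}=(r+\pi'\mu)\,dt+\pi'dN^R,\qquad
\frac{dM^\eta}{M^\eta}
=-r\,dt-(\mu+\Upsilon\eta)'\Sigma^{-1}dN^R+\eta'dN^Y.
\end{equation}
Utility is $x^p/p$, where $p<1$ and $p\ne0$. Set $q=p/(p-1)$, so that
$1-q=1/(1-p)$, and
\[
s=\max\{1,1-q\},\qquad \underline s=\min\{1,1-q\}.
\]

\subsection{Long-run optimality}

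The \emph{duality gap} of $(\pi,\eta)$ at the horizon $T$ is
\[
\Delta_T(y)=\frac1{pT}\log
\frac{E^y_P[(M^\eta_T)^q]^{1-p}}{E^y_P[(X^\pi_T)^p]}.
\]
It matters because it dominates the certainty equivalent loss from holding
$\pi$ in place of the best portfolio for that horizon (GR, Section~1.4).

\begin{definition}
The pair $(\pi,\eta)$ is \emph{long-run optimal} if
$\limsup_{T\to\infty}\Delta_T(y)=0$ for every $y\in E$.
\end{definition}

\section{Long-run analysis}\label{analysis}

The first theorem evaluates the candidate policies at a fixed horizon.

\begin{theorem}[GR, Theorem 7]\label{finite}
Let Assumptions \ref{reg} and \ref{wp} hold, and suppose that:
\begin{enumerate}
\item[(i)] $v\in C^2(E,\R)$ and $\lambda\in\R$ satisfy
\begin{multline}\label{hjb}
pr-\frac q2\mu'\Sigma^{-1}\mu
+\frac12\nabla v'(A-q\Upsilon'\Sigma^{-1}\Upsilon)\nabla v\\
+\nabla v'(b-q\Upsilon'\Sigma^{-1}\mu)+\frac12\tr(A\nabla^2v)=\lambda;
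\end{multline}
\item[(ii)] the martingale problem remains well posed, with solutions
$\hat P^y$, when the drifts $\mu,b$ in \eqref{market} are replaced by
\[
\hat\mu=\frac{\mu+\Upsilon\nabla v}{1-p},\qquad
\hat b=b+A\nabla v-q\Upsilon'\Sigma^{-1}(\mu+\Upsilon\nabla v).
\]
\end{enumerate}
Then the policies
\begin{equation}\label{pair}
\pi=\frac1{1-p}\Sigma^{-1}(\mu+\Upsilon\nabla v),\qquad \eta=\nabla v
\end{equation}
satisfy, for all $y\in E$ and $T>0$, the following equalities in $(0,\infty]$:
\begin{align}
E^y_P[(X^\pi_T)^p]
&=e^{\lambda T+v(y)}E^y_{\hat P}\big[e^{-v(Y_T)}\big],\label{primal}\\
E^y_P[(M^\eta_T)^q]^{1-p}
&=e^{\lambda T+v(y)}E^y_{\hat P}\big[e^{-v(Y_T)/(1-p)}\big]^{1-p}.\label{dual}
\end{align}
\end{theorem}

The second theorem lets the horizon grow.

\begin{theorem}[GR, Theorem 9]\label{longrun}
In the setting of Theorem \ref{finite}, suppose also that:
\begin{enumerate}
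\item[(i)] for each $y\in E$, the $\hat P^y$-laws of $Y_t$, $t\ge0$, are tight
in $E$;
\item[(ii)] the following function is bounded above on $E$:
\begin{equation}\label{F}
F=\begin{cases}
\big(pr-\lambda-\frac q2\mu'\Sigma^{-1}\mu
+\frac q2\nabla v'\Upsilon'\Sigma^{-1}\Upsilon\nabla v\big)e^{-v},&p<0,\\[4pt]
\big(pr-\lambda-\frac q2\mu'\Sigma^{-1}\mu
-\frac q2\nabla v'(A-\Upsilon'\Sigma^{-1}\Upsilon)\nabla v\big)e^{-v/(1-p)},
&p>0.
\end{cases}
\end{equation}
\end{enumerate}
Then the pair \eqref{pair} is long-run optimal. More precisely, for each
$y\in E$, as $T\to\infty$,
\begin{equation}\label{rate}
0\le\Delta_T(y)\le\frac{\log T}{s|p|\,T}+O(1/T).
\end{equation}
\end{theorem}

GR do not state \eqref{rate}, although it can also be extracted from their
argument.

\section{Implications}\label{implications}

\subsection{The myopic probability}

For policies that are optimal at the horizon $T$, the discount factor $M_T$ is
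a constant multiple of the marginal utility $X_T^{p-1}$. By \eqref{foc}, the
long-run policies miss this condition by the factor $e^{v(Y_T)}$. The gap
measures how far this factor is from a constant under the myopic probability
$\hat P^y$.

To make this precise, write $\|\xi\|_c=E^y_{\hat P}[\xi^c]^{1/c}$ for $\xi>0$
and $c>0$. The last factors in \eqref{primal} and \eqref{dual} are
$\|e^{-v(Y_T)}\|_1$ and $\|e^{-v(Y_T)}\|_{1-q}$. Since $1-q>1$ exactly when
$p>0$,
\begin{equation}\label{ratio}
\Delta_T(y)=\frac1{|p|T}\log
\frac{\|e^{-v(Y_T)}\|_{s}}{\|e^{-v(Y_T)}\|_{\underline s}}
\end{equation}
whenever both factors are finite.

\subsection{Comparison with the original proof}

The table sets the steps of GR, Appendix~B, beside those of
Appendix~\ref{appA}.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.19\textwidth}p{0.39\textwidth}p{0.32\textwidth}}
\hline
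Step & GR & This paper\\
\hline
Density & explicit formula, with an auxiliary Brownian motion
& the product $XM$\\
Primal identity & expand and match two logarithms & the product rule\\
Dual identity & expand and match a third logarithm & a power of \eqref{foc}\\
HJB equation & used three times & used once\\
Change of measure & cited from \citet{CFY} & proved in one paragraph\\
Lower bound & lemma based on weak compactness & one compact set\\
Upper bound & lemma and generator calculation, with two cases
& one supermartingale, reusing the drift of $X^p$\\
Limit & duality lemma and four asymptotic inequalities
& the chain \eqref{chain}\\
\hline
\end{tabular}
\end{center}

\section{Application}\label{application}

The shorter argument costs no accuracy: for every $p$, some model attains the
upper bound in \eqref{rate}. Take $n=k=1$, $E=(0,\infty)$ and
\begin{equation}\label{example}
\mu=\Upsilon=0,\qquad \Sigma=1,\qquad A(y)=y^2,\qquad
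b(y)=1+\frac ys,\qquad r(y)=\frac1{psy}.
\end{equation}

\begin{proposition}\label{sharp}
In the model \eqref{example}, the hypotheses of Theorem \ref{longrun} hold with
$v(y)=-(\log y)/s$ and $\lambda=(s-1)/(2s^2)$, and
\[
\Delta_T(y)=\frac{\log T}{s|p|\,T}+O(1/T).
\]
\end{proposition}

This statement concerns the duality gap. The certainty equivalent loss may be
smaller.

\section{Conclusion}\label{conclusion}

The ergodic HJB equation enters long-run verification only through the
first-order condition \eqref{foc}. Once the product of wealth and the discount
factor is taken as the density, the primal and dual values reduce to two
moments of one random variable. The two hypotheses of the criterion then
control one moment each.

\appendix

\section{Proofs of Section \ref{analysis}}\label{appA}

Besides It\^o's formula and the theorems of L\'evy, Novikov and Girsanov, the
proofs use two textbook facts \citep[see][]{KaSh}.
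\begin{enumerate}
\item[(a)] A nonnegative It\^o process with a constant initial value and
nonpositive drift is a supermartingale, by localization and Fatou's lemma.
\item[(b)] A stochastic differential equation with globally Lipschitz
coefficients has a strong solution, whose law depends only on the coefficients
and the starting point. A process that solves the equation up to a stopping
time, from the same point and with the same Brownian motion, agrees with this
solution up to that time.
\end{enumerate}

Fix $y\in E$ and $T>0$, and drop the superscripts $y,\pi,\eta$. The \emph{rate}
of a positive It\^o process $V$ means the coefficient of $dt$ in $dV/V$ under
$P$. The definition \eqref{pair} is used in the two equivalent forms
\begin{equation}\label{pi}
(1-p)\Sigma\pi=\mu+\Upsilon\eta,\qquad
p\pi=-q\Sigma^{-1}(\mu+\Upsilon\eta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
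Set $D=XM$ and $G_t=e^{v(Y_t)-v(y)-\lambda t}$. By \eqref{XM} and the product
rule, the rate of $D$ is
$\pi'\mu-\pi'(\mu+\Upsilon\eta)+\pi'\Upsilon\eta=0$. Hence, by \eqref{pi},
\begin{equation}\label{D}
dD/D=p\pi'dN^R+\eta'dN^Y,\qquad D_0=1.
\end{equation}
It\^o's formula and \eqref{pi} also give
\begin{align*}
dX^p/X^p&=\alpha\,dt+p\pi'dN^R,&
\alpha&=pr+p\pi'\mu-\tfrac p2(1-p)\pi'\Sigma\pi
=pr+\tfrac p2\pi'(\mu-\Upsilon\eta),\\
dG/G&=\beta\,dt+\eta'dN^Y,&
\beta&=\eta'b+\tfrac12\tr(A\nabla^2v)+\tfrac12\eta'A\eta-\lambda.
\end{align*}
The rate of $GX^p$ is therefore
\[
\alpha+p\pi'\Upsilon\eta+\beta
=pr-\tfrac q2(\mu+\Upsilon\eta)'\Sigma^{-1}(\mu+\Upsilon\eta)+\beta=0,
\]
where the last equality is \eqref{hjb}, once the square is expanded. Thus
$GX^p$ also solves the linear equation \eqref{D}, so $GX^p=D=XM$. This is
\eqref{foc}. Because $(p-1)q=p$, it follows that
\begin{equation}\label{paths}
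X^p=DG^{-1},\qquad M^q=G^qX^p=DG^{-1/(1-p)}.
\end{equation}
Taking expectations yields \eqref{primal} and \eqref{dual}, provided that
\begin{equation}\label{change}
E_P[D_T\,g(Y_T)]=E_{\hat P}[g(Y_T)]\qquad\text{for every Borel }g\ge0.
\end{equation}

To prove \eqref{change}, let $O\ni y$ be open with compact closure in $E$, and
let $\tau$ be the exit time of $Y$ from $O$. The coefficients in \eqref{cov}
and \eqref{D} are bounded on $O$, so $dQ=D_{T\wedge\tau}\,dP$ is a probability
by Novikov's condition. By Girsanov's theorem and \eqref{pi}, the $Q$-drift of
$Y$ up to $T\wedge\tau$ is $b+p\Upsilon'\pi+A\eta=\hat b$. Up to that time,
therefore,
\[
dY=\hat b\,dt+A^{1/2}d\hat W
\]
under both $Q$ and $\hat P$. In each case the Brownian motion $\hat W$ is the
integral of $A^{-1/2}$ against the local martingale part of $Y$. The
coefficients $\hat b$ and $A^{1/2}$ are $C^1$, so a smooth cutoff makes them
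globally Lipschitz without changing them on $\bar O$. By (b), the process $Y$
stopped at $T\wedge\tau$ has the same law under $Q$ and $\hat P$, whence
\[
E_P[D_T\,g(Y_T)1_{\{\tau>T\}}]=E_{\hat P}[g(Y_T)1_{\{\tau>T\}}].
\]
Let $O$ increase to $E$ along a sequence. Under both $P$ and $\hat P$ the paths
of $Y$ are continuous and stay in $E$, so $\tau\uparrow\infty$. Monotone
convergence gives \eqref{change}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{longrun}]
By \eqref{pi}, $\alpha=pr-\frac q2\mu'\Sigma^{-1}\mu
+\frac q2\eta'\Upsilon'\Sigma^{-1}\Upsilon\eta$. Since $s-1$ equals $0$ for
$p<0$ and $-q$ for $p>0$, both lines of \eqref{F} read
\[
F=\big(\alpha-\lambda+\tfrac12(s-1)\eta'A\eta\big)e^{-sv}.
\]
The processes $D$ and $X^p$ have rates $0$ and $\alpha$, and their ratio $G$
satisfies $d\langle\log G\rangle=\eta'A\eta\,dt$. By It\^o's formula,
$D^{1-s}(X^p)^s$ has rate $s\alpha+\frac12s(s-1)\eta'A\eta$. Therefore
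\[
U_t=D_te^{-sv(Y_t)}=e^{-s(v(y)+\lambda t)}D_t^{1-s}(X_t^p)^s
\]
has drift $sF(Y_t)D_t$. Put $K=\max\{0,\sup_EF\}$. On $[0,T]$, the process
$U_t+sK(T-t)D_t$ is nonnegative and has drift $s(F(Y_t)-K)D_t\le0$. By (a),
\[
E_P[U_T]\le e^{-sv(y)}+sKT.
\]
By tightness, there is a compact $C\subset E$, independent of $T$, with
$\hat P(Y_T\in C)\ge1/2$. Then
\begin{equation}\label{chain}
2^{-1/\underline s}e^{-\max_Cv}
\le\|e^{-v(Y_T)}\|_{\underline s}
\le\|e^{-v(Y_T)}\|_{s}
\le\big(e^{-sv(y)}+sKT\big)^{1/s}.
\end{equation}
The first inequality restricts the expectation to $\{Y_T\in C\}$, the second is
Jensen's, and the third is the bound on $E_P[U_T]$ combined with
\eqref{change}. Substituting \eqref{chain} into \eqref{ratio} gives
\eqref{rate}, and in particular $\Delta_T(y)\to0$.
\end{proof}

\section{Proof of Section \ref{application}}\label{appB}

\begin{proof}[Proof of Proposition \ref{sharp}]
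The left-hand side of \eqref{hjb} is
\[
\frac1{sy}+\frac1{2s^2}-\frac1{sy}\Big(1+\frac ys\Big)+\frac1{2s}=\lambda,
\]
and substitution gives $\hat b=1$ and $F=1/s$. Under either drift, $b$ or
$\hat b$, the state solves a linear equation with a positive constant term, and
so stays in $(0,\infty)$. As $R$ is an independent Brownian motion, both
martingale problems are well posed. Under $\hat P$, the state is the
Shiryaev--Roberts process $dY=dt+Y\,d\hat W$, so that
\[
\|e^{-v(Y_T)}\|_s^s=E_{\hat P}[Y_T]=y+T.
\]

Set $\theta=\underline s/s\in(0,1)$, $\kappa=\theta(1-\theta)/2$ and
$\psi(z)=z^\theta+z^{-1}$. The function
\[
\tfrac12z^2\psi_{zz}+\psi_z+\kappa\psi
=\theta z^{\theta-1}+(1+\kappa)z^{-1}-z^{-2}
\]
has an upper bound $B>0$ on $(0,\infty)$. Applying (a) under $\hat P$ to
$e^{\kappa t}\psi(Y_t)+B\int_t^Te^{\kappa u}du$ gives
$E_{\hat P}[\psi(Y_T)]\le\psi(y)+B/\kappa$ for all $T$. The sublevel sets of
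$\psi$ are compact in $E$, so tightness follows from Markov's inequality, and
Theorem~\ref{longrun} applies. The same estimate bounds
$\|e^{-v(Y_T)}\|_{\underline s}^{\underline s}=E_{\hat P}[Y_T^\theta]$
uniformly in $T$. Hence \eqref{ratio} gives
$|p|T\Delta_T(y)\ge s^{-1}\log T-O(1)$, which matches \eqref{rate}.
\end{proof}

\end{document}
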